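\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\pd}{\partial}
\newcommand{\vac}{|0\rangle}
\newcommand{\three}{\mathcal{K}_{z,w,z-w}}
\newcommand{\rav}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\End}{End}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{subsection}

\title[Locality and associativity]{Locality and associativity for raviolo vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
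We give a short proof of the equivalence between raviolo vertex algebras and $1$-shifted Poisson vertex algebras, in a corrected form.
A correction is needed because locality, as defined by Garner and Williams, implies all of the Poisson axioms except the Jacobi identity.
The equivalence holds precisely for the associative raviolo vertex algebras, and we exhibit a raviolo vertex algebra with three generators that is not associative.
\end{abstract}

\maketitle
\tableofcontents

The purpose of this note is to compare, by as short a route as possible, two algebraic models for the local operators of a holomorphic-topological field theory in three dimensions.
The first is the $1$-shifted Poisson vertex algebra of Oh and Yagi \cite{OY}, see also \cite{CDG}: a commutative differential algebra carrying a family of brackets of degree $-1$.
The second is the \emph{raviolo vertex algebra} of Garner and Williams \cite{GW}.
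It obeys the vacuum, translation, and locality axioms of a vertex algebra, with each pole $z^{-m-1}$ traded for an odd symbol $\Omega^m_z$.

Garner and Williams state two main theorems.
One says that every raviolo vertex algebra is associative \cite[Theorem 3.3.1]{GW}.
The other says that splitting fields into regular and singular parts identifies raviolo vertex algebras with $1$-shifted Poisson vertex algebras \cite[Theorem 3.5.5]{GW}.
\emph{With the definitions given there both statements are false, so we cannot prove them as they stand.}
We prove the exact corrected statement instead.
Every $1$-shifted Poisson vertex algebra is an associative raviolo vertex algebra.
Conversely, every raviolo vertex algebra satisfies all of the Poisson axioms other than the Jacobi identity, and it satisfies that one if and only if it is associative.

Associativity asks that three products of fields be expansions of a single element.
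The argument in \cite{GW}, following \cite[Theorem 3.2.1]{FBZ}, finds a common element for the first and second products, and another for the first and third.
For ordinary vertex algebras the two elements agree, since expansion is injective.
On the raviolo it is not injective, and the difference of the two elements measures the failure of the Jacobi identity.

In Section \ref{sec:series} we describe the three expansions by one lemma of linear algebra, and in Section \ref{sec:defs} we recall the two definitions.
The main result (Theorem \ref{thm:main}) is proved in Section \ref{sec:main} by writing out the three products and applying that lemma.
The proof uses no result of \cite{GW}.
It does without the calculus of delta functions, the reformulations of locality, the normal-ordered products of fields, and the uniqueness theorem on which the original argument is built.
We then show that both original theorems become true if the coefficients of the operator product expansion (OPE) are also required to be local (Proposition \ref{prop:dong}).
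Finally, Section \ref{sec:examples} contains the counterexample (Proposition \ref{prop:counter}), checked directly from the definitions, and a criterion showing that the basic examples of \cite{GW} are unaffected.

Apart from \cite{GW}, the closest work is that of Griffin \cite{Gri}, who extends the original approach to several variables.
The expansion maps are described there as embeddings; we have not examined how the later results of that paper are affected.
A cochain-level theory for current algebras is developed in \cite{AKY}.
We know of no earlier record of the counterexample.

\subsection*{Acknowledgements}

Several ideas below are borrowed.
The definitions, the splitting $Y=Y_++Y_-$, and the shape of the OPE are from \cite{GW}.
Skew-symmetry is obtained in the usual way, by applying locality to the vacuum.
Our proof of the derivation rule uses the binomial trick from the standard proof of Dong's lemma, and Proposition \ref{prop:dong} uses Goddard's uniqueness argument; see \cite{Kac,FBZ} for both.
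The duality between Arnold's relation \cite{Arn} and the Jacobi identity is familiar from the topology of configuration spaces \cite{Coh}.
Checking the Jacobi identity on generators is also standard, cf.\ \cite[Section 3]{Li}.

\section{Series on the raviolo}
\label{sec:series}

In this section we collect the formal calculus that we need.
Throughout, $\CV$ is a $\Z$-graded complex vector space, vectors are homogeneous, and commutators are graded.
The symbols $\Omega$ have degree $1$ and move past vectors, operators, and one another by the Koszul rule.

\subsection{Three expansions}

Let $\CV\rav{z}=\CV[\![z]\!]\oplus\bigoplus_{m\geq0}\Omega^m_z\,\CV$.
The symbols obey
\begin{equation}\label{eq:rules}
z\,\Omega^{m+1}_z=\Omega^m_z,\qquad z\,\Omega^0_z=0,\qquad \Omega^m_z\Omega^n_z=0,
\end{equation}
and one sets $\pd_z\Omega^m_z=-(m+1)\Omega^{m+1}_z$ and $\Omega^m_{-z}=(-1)^m\Omega^m_z$.

We always write $u=z-w$.
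The algebra $\three$ is the graded commutative $\C[\![z,w]\!]$-algebra generated by the $\Omega^m_z$, $\Omega^m_w$, and $\Omega^m_u$.
Its relations are \eqref{eq:rules} in each of the three variables, the Arnold relation\footnote{For its place in the cohomology of configuration spaces of $\mathbf{R}\times\C$, see \cite{LYZ}.}
\begin{equation}\label{eq:arnold}
\Omega^0_u\Omega^0_z+\Omega^0_w\Omega^0_u+\Omega^0_z\Omega^0_w=0,
\end{equation}
and all derivatives of \eqref{eq:arnold} in $z$ and $w$.
We write $\three(\CV)$ for its tensor product with $\CV[\![z,w]\!]$ over $\C[\![z,w]\!]$.

Each of the three \emph{expansions} replaces one family of symbols by a Taylor series and leaves the other two alone:
\begin{align*}
\iota_1&\colon\three(\CV)\to\CV\rav{z}\rav{w}, & \Omega^k_u&\mapsto e^{-w\pd_z}\Omega^k_z,\\
\iota_2&\colon\three(\CV)\to\CV\rav{w}\rav{z}, & \Omega^k_u&\mapsto e^{-z\pd_w}\Omega^k_{-w},\\
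\iota_3&\colon\three(\CV)\to\CV\rav{w}\rav{u}, & \Omega^k_z&\mapsto e^{u\pd_w}\Omega^k_w.
\end{align*}
These substitutions respect \eqref{eq:rules} and commute with derivatives.
Each kills one term of \eqref{eq:arnold} and makes the other two cancel, so the maps are well defined.
They preserve the number of symbols in a monomial.
We compare the values of $\iota_1$ and $\iota_2$ as formal series in $z,w,\Omega_z,\Omega_w$.

An element has \emph{pole order less than $N$} if it can be written without the $\Omega^k_u$ for $k\geq N$.

\subsection{A normal form}

We consider finite sums of the following shapes:
\begin{gather*}
P=\sum\Omega^m_z\,p_m(w),\qquad Q=\sum\Omega^n_w\,q_n(z),\qquad R=\sum\Omega^k_u\,r_k(w),\\
S=\sum\Omega^m_z\Omega^n_w\,s_{mn},\qquad T=\sum\Omega^k_u\Omega^n_w\,t_{kn}.
\end{gather*}
Here $p_m,q_n,r_k$ are $\CV$-valued power series and $s_{mn},t_{kn}\in\CV$.

\begin{lemma}\label{lem:normal}
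\leavevmode
\begin{enumerate}
\item Every $F\in\three(\CV)$ can be written as $H+P+Q+R+S+T$ with $H\in\CV[\![z,w]\!]$.
\item Grouping terms by the symbols they contain, one has
\begin{align*}
\iota_1F&=H+(P+\iota_1R)+Q+(S+\iota_1T),\\
\iota_2F&=H+P+(Q+\iota_2R)+S.
\end{align*}
The part of $\iota_3F$ with two symbols is $T$.
\item The map $\iota_1$ is injective on sums of shape $R$, and is a bijection from sums of shape $T$ to sums of shape $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $\pd_w^k(\pd_z+\pd_w)^m$ to \eqref{eq:arnold} expresses $\Omega^k_u\Omega^m_z$ through products $\Omega_z\Omega_w$ and $\Omega_u\Omega_w$.
Multiplying by $\Omega^n_w$ shows that triple products vanish.
By \eqref{eq:rules}, a variable $x\in\{z,w,u\}$ can be removed from the coefficient of any monomial containing $\Omega_x$.
This proves (1).

For (2), note that $\iota_2T$ and $\iota_3S$ vanish, since each of their terms contains $\Omega_w$ twice.
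For (3), we have
\[
\iota_1\Omega^k_u=\sum_{m\geq k}\binom mk w^{m-k}\Omega^m_z,\qquad
\iota_1(\Omega^k_u\Omega^n_w)=\sum_{m=k}^{k+n}\binom mk\Omega^m_z\Omega^{k+n-m}_w.
\]
If $k$ is least with $r_k\neq0$, then $r_k$ is the coefficient of $\Omega^k_z$ in $\iota_1R$.
For each value of $k+n$, the second formula is a finite triangular matrix with ones on the diagonal.
\end{proof}

Notice that $\iota_1$ is not injective on all of $\three$.
It kills $\Omega^0_u\Omega^0_z$, which $\iota_2$ sends to $\Omega^0_w\Omega^0_z\neq0$.

\section{The two definitions}
\label{sec:defs}

We now recall the structures to be compared, following \cite[Sections 2 and 3.5]{GW}.
Fix a vector $\vac\in\CV^0$ and an endomorphism $\pd$ of $\CV$ of degree $0$.
For $a,b\in\CV$ we abbreviate
\[
a^z=e^{z\pd}a,\qquad \sigma=(-1)^{|a||b|}.
\]

\subsection{Raviolo vertex algebras}

A \emph{field} is a homogeneous linear map $A(z)\colon\CV\to\CV\rav{z}$.
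It is the sum of a power series $A_+(z)$ and a series $A_-(z)$ in the $\Omega^m_z$.

\begin{dfn}\label{dfn:local}
Fields $A$ and $B$ are \defterm{mutually local} if there is an $N$ with the following property.
For all $c\in\CV$ and $\varphi\in\CV^*$ there is an $F\in\three$, of pole order less than $N$, such that
\[
\iota_1F=\varphi\big(A(z)B(w)c\big),\qquad \iota_2F=(-1)^{|A||B|}\varphi\big(B(w)A(z)c\big).
\]
\end{dfn}

Let $Y$ assign linearly to each $a\in\CV$ a field of degree $|a|$, written
\[
Y(a,z)=Y_+(a,z)+Y_-(a,z),\qquad Y_-(a,z)=\sum_{m\geq0}\Omega^m_z\,a_{(m)}.
\]

\begin{dfn}
We call $(\CV,\vac,\pd,Y)$ a \defterm{raviolo vertex algebra} if the following hold for all $a,b\in\CV$.
\begin{itemize}
\item Vacuum: $\pd\vac=0$, $Y(\vac,z)=\mathrm{id}$, and $Y(a,z)\vac\in a+z\CV[\![z]\!]$.
\item Translation: $[\pd,Y(a,z)]=\pd_zY(a,z)$.
\item Locality: $Y(a,z)$ and $Y(b,w)$ are mutually local.
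\end{itemize}
We call it \defterm{associative} if, for all $a,b,c\in\CV$, the three products
\begin{gather*}
E_1=Y(a,z)Y(b,w)c,\qquad E_2=\sigma\,Y(b,w)Y(a,z)c,\\
E_3=Y(Y(a,u)b,w)c
\end{gather*}
are the expansions $\iota_1F,\iota_2F,\iota_3F$ of a single $F\in\three(\CV)$.
\end{dfn}

Thus associativity is exactly the conclusion of \cite[Theorem 3.3.1]{GW}.

\subsection{Shifted Poisson vertex algebras}
\label{sec:PVA}

One says that $Y_+$ is a \emph{commutative vertex algebra} structure if it obeys the vacuum and translation axioms and $[Y_+(a,z),Y_+(b,w)]=0$.
Put $L_a=Y_+(a,0)$.
As Borcherds observed \cite{Bor}, the product $ab=L_ab$ is then graded commutative and associative, with unit $\vac$ and derivation $\pd$, and
\[
Y_+(a,z)b=a^zb.
\]
Indeed, the $L_a$ commute and $L_a\vac=a$, which gives commutativity and associativity.
The two axioms give $Y_+(a,z)\vac=a^z$, hence $Y_+(a,z)b=\sigma L_ba^z=a^zb$.
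The translation axiom at $z=0$ now reads $[\pd,L_a]=L_{\pd a}$.

We write the singular part as a bracket, $\{a,b\}_z=Y_-(a,z)b$, of total degree $|a|+|b|$.

\begin{dfn}
We call $(\CV,\vac,\pd,Y_+,Y_-)$ a \defterm{$1$-shifted Poisson vertex algebra} if $Y_+$ is a commutative vertex algebra structure and, for all $a,b,c\in\CV$,
\begin{gather}
\{\pd a,b\}_z=\pd_z\{a,b\}_z,\tag{tr}\label{tr}\\
\{a,b\}_z=\sigma\,e^{z\pd}\{b,a\}_{-z},\tag{sk}\label{sk}\\
\{a,bc\}_z=\{a,b\}_z\,c+\sigma\,b\,\{a,c\}_z,\tag{der}\label{der}\\
\{a,\{b,c\}_w\}_z-\sigma\{b,\{a,c\}_z\}_w=\iota_1\{\{a,b\}_u,c\}_w.\tag{Jac}\label{jac}
\end{gather}
\end{dfn}

The coefficient of $\Omega^m_z$ in the Jacobi identity \eqref{jac} is the commutator axiom as it appears in \cite{GW}:
\[
[a_{(m)},Y_-(b,w)]=\sum_{k=0}^m\binom mk w^{m-k}\,Y_-(a_{(k)}b,w).
\]
In terms of $[a_\lambda b]=(-1)^{|a|+1}\sum_m\frac{\lambda^m}{m!}a_{(m)}b$, the axioms \eqref{tr}, \eqref{sk}, and \eqref{jac} are the usual ones for a vertex Lie algebra on $\CV[1]$.

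We will use two small observations.
First, a power of $u$ kills $\{a,b\}_u$, so \eqref{jac} implies \emph{weak commutativity}:
\begin{equation}
u^N[Y_-(a,z),Y_-(b,w)]=0\quad\text{for some }N=N(a,b).\tag{wc}\label{wc}
\end{equation}
Second, given \eqref{sk}, the axiom \eqref{tr} is equivalent to the translation axiom for $Y_-$, namely
\begin{equation}
\{a,\pd b\}_z=(\pd-\pd_z)\{a,b\}_z.\tag{tr$'$}\label{trp}
\end{equation}
This is because \eqref{sk} turns the difference of the two sides of \eqref{trp} into $\sigma e^{z\pd}\big(\{\pd b,a\}_x-\pd_x\{b,a\}_x\big)$ at $x=-z$.

\section{The comparison theorem}
\label{sec:main}

We first determine what the axioms of a raviolo vertex algebra say about the product and the bracket.
We then explain how locality can be strengthened so that it implies associativity.

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $Y=Y_++Y_-$ be as in Section \ref{sec:defs}.
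\begin{enumerate}
\item $Y$ is a raviolo vertex algebra structure if and only if $Y_+$ is a commutative vertex algebra structure and $Y_-$ satisfies \eqref{tr}, \eqref{sk}, \eqref{der}, and \eqref{wc}.
\item In that case, $E_1,E_2,E_3$ are expansions of a single element if and only if $a,b,c$ satisfy \eqref{jac}.
\item The assignment $Y\mapsto(Y_+,Y_-)$ is a bijection from associative raviolo vertex algebra structures on $(\CV,\vac,\pd)$ to $1$-shifted Poisson vertex algebra structures on $(\CV,\vac,\pd)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since \eqref{jac} implies \eqref{wc}, part (3) follows from (1) and (2).
In both directions we use the element $G=e^{w\pd}\{a,b\}_u$, which has shape $R$.
Whenever \eqref{trp} holds, exponentiating it gives
\begin{equation}\label{eq:G}
\iota_1G=\{a,b^w\}_z.
\end{equation}

\smallskip
\emph{Step 1: the product.}
Suppose that $Y$ is a raviolo vertex algebra structure.
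If $F$ has pole order less than $N$, then $u^NF$ can be written without $\Omega_u$, so its first two expansions coincide.
Locality therefore gives $u^N[Y(a,z),Y(b,w)]=0$ for large $N$.
Sorting terms by the symbols they contain, we get
\begin{equation}\label{eq:pieces}
u^N[Y_\epsilon(a,z),Y_{\epsilon'}(b,w)]=0\qquad\text{for all }\epsilon,\epsilon'\in\{+,-\}.
\end{equation}
The case $(-,-)$ is \eqref{wc}.
In the case $(+,+)$ the commutator is a power series, so it vanishes.
Splitting the vacuum and translation axioms in the same way, we find that $Y_+$ is a commutative vertex algebra structure, that $Y_-(a,z)\vac=0$, and that \eqref{trp} holds.

\smallskip
\emph{Step 2: the derivation rule.}
Since $L_c$ commutes with $Y_+(b,w)$, we have two expressions for the same series:
\[
X=\big[[Y_-(a,z),Y_+(b,w)],L_c\big]=(-1)^{|b||c|}\big[[Y_-(a,z),L_c],Y_+(b,w)\big].
\]
For large $N$ the first is killed by $u^N$, by \eqref{eq:pieces}.
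The second is killed by $z^N$, by \eqref{eq:pieces} for the pair $a,c$ at $w=0$.
Hence $w^{2N}=(z-u)^{2N}$ kills $X$.
But $X$ is a power series in $w$, so $X=0$.
Setting $w=0$ in $X\vac=0$ gives \eqref{der}.

\smallskip
\emph{Step 3: skew-symmetry.}
For $c=\vac$ we have
\[
E_1=a^zb^w+\{a,b^w\}_z,\qquad E_2=a^zb^w+\sigma\{b,a^z\}_w.
\]
Fix $\varphi\in\CV^*$, and write the element $F$ supplied by locality as in Lemma \ref{lem:normal}.
As $E_1$ contains no $\Omega_w$, we have $Q=0$.
As $E_2$ contains no $\Omega_z$, we have $P=0$.
Then $\iota_1R=\iota_1\varphi(G)$ by \eqref{eq:G}, so $R=\varphi(G)$ by Lemma \ref{lem:normal}(3).
Since $\varphi$ was arbitrary, the second expansion gives $\iota_2G=\sigma\{b,a^z\}_w$.
At $z=0$ this reads $e^{w\pd}\{a,b\}_{-w}=\sigma\{b,a\}_w$, which is \eqref{sk}.
Now \eqref{tr} follows from \eqref{trp}, and one direction of (1) is proved.

\smallskip
\emph{Step 4: the three products.}
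From now on assume only that $Y_+$ is a commutative vertex algebra structure and that \eqref{tr}, \eqref{sk}, and \eqref{der} hold.
Substituting $Y(a,z)b=a^zb+\{a,b\}_z$ gives
\begin{align*}
E_1&=a^zb^wc+\{a,b^wc\}_z+a^z\{b,c\}_w+\{a,\{b,c\}_w\}_z,\\
E_2&=a^zb^wc+\sigma\{b,a^zc\}_w+\sigma b^w\{a,c\}_z+\sigma\{b,\{a,c\}_z\}_w,\\
E_3&=a^zb^wc+\{a^ub,c\}_w+Gc+\{\{a,b\}_u,c\}_w.
\end{align*}
We claim that the first three terms of $E_i$ add up to $\iota_iF_0$, where
\[
F_0=a^zb^wc+\sigma b^w\{a,c\}_z+a^z\{b,c\}_w+Gc.
\]
For $i=1$ this is \eqref{der} together with \eqref{eq:G}.
For $i=2$, use \eqref{sk} to write $G=\sigma e^{z\pd}\{b,a\}_{-u}$.
Then $\iota_2G=\sigma\{b,a^z\}_w$ by \eqref{trp}, and \eqref{der} applies again.
For $i=3$, note that \eqref{sk} turns \eqref{der} into
\[
\{ab,c\}_w=a^w\{b,c\}_w+\sigma b^w\{a,c\}_w.
\]
Replace $a$ by $a^u$ and use $\{a^u,c\}_w=\iota_3\{a,c\}_z$, which follows from \eqref{tr}.
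This proves the claim.

Only the terms with two symbols remain.
By Lemma \ref{lem:normal}, the $E_i$ are expansions of a single element if and only if there are $S$ and $T$ with
\begin{equation}\label{eq:system}
\begin{aligned}
S+\iota_1T&=\{a,\{b,c\}_w\}_z,\\
S&=\sigma\{b,\{a,c\}_z\}_w,\\
T&=\{\{a,b\}_u,c\}_w.
\end{aligned}
\end{equation}
Eliminating $S$ and $T$ leaves \eqref{jac}.
This proves (2).

\smallskip
\emph{Step 5: the converse in (1).}
Assume \eqref{wc} as well.
By Lemma \ref{lem:normal}(3), the first two equations of \eqref{eq:system} have a unique solution $S,T$.
Then $F=F_0+S+T$ satisfies $\iota_1F=E_1$ and $\iota_2F=E_2$.
By \eqref{wc},
\[
\iota_1(u^NT)=u^N[Y_-(a,z),Y_-(b,w)]c=0,
\]
so $u^NT=0$, that is, $t_{kn}=0$ for $k\geq N$.
Neither $N$ nor $G$ depends on $c$, so the pole order of $F$ is bounded uniformly.
This is locality.
The translation axiom for $Y_-$ is \eqref{trp}.
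Finally, \eqref{der} gives $\{a,\vac\}_z=0$ and then \eqref{sk} gives $\{\vac,a\}_z=0$, so the vacuum axiom holds.
\end{proof}

Any two of the equations \eqref{eq:system} can be solved.
Thus any \emph{two} of $E_1,E_2,E_3$ are expansions of a common element in every raviolo vertex algebra.

\subsection{Associativity as a locality condition}

Let $\CV$ be a raviolo vertex algebra and fix $a,b\in\CV$.
With $T$ as in Step 5, define fields $C^k(w)$ by
\[
Gc+T=\sum_k\Omega^k_u\,C^k(w)c,\qquad C^k(w)c=(a_{(k)}b)^wc+\sum_n\Omega^n_w\,t_{kn}.
\]
These are the \emph{OPE coefficients} of $a$ and $b$, in the sense that
\[
[Y(a,z),Y(b,w)]=\sum_k\big(\iota_1\Omega^k_u-\iota_2\Omega^k_u\big)\,C^k(w).
\]
By \eqref{eq:system}, the identity \eqref{jac} holds for all $c$ exactly when $C^k(w)=Y(a_{(k)}b,w)$ for all $k$.

\begin{prop}\label{prop:dong}
For a raviolo vertex algebra the following are equivalent.
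\begin{enumerate}
\item It is associative.
\item Every OPE coefficient lies in the image of $Y$.
\item Every field $Y(d,z)$ is mutually local with every OPE coefficient.
\end{enumerate}
\end{prop}

\begin{proof}
We have just seen that (1) implies (2), and (2) implies (3) by locality.
Assume (3) and put $D(w)=C^k(w)-Y(a_{(k)}b,w)$.
Then $D_+=0$, and $D(w)\vac=0$ because $T=0$ for $c=\vac$.
Apply the locality of $Y(d,z)$ and $D(w)$ to the vacuum.
For each $\varphi$ we get an $F$ with $\iota_1F=0$ and $\iota_2F=\pm\varphi(D(w)d^z)$, and the latter contains no $\Omega_z$.
Lemma \ref{lem:normal} gives $H=P=Q=S=0$ and then $R=0$, so $\iota_2F=0$.
Hence $D(w)d=0$ for all $d$, which proves (1).
\end{proof}

For ordinary vertex algebras, condition (3) is automatic by Dong's lemma.
On the raviolo it has to be assumed.
Once it is added to the locality axiom, Theorems 3.3.1 and 3.5.5 of \cite{GW} hold word for word, and each of them forces it.

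\section{Examples}
\label{sec:examples}

We end by showing that associativity can fail, and that it is easy to verify when it holds.

\subsection{Currents without the Jacobi identity}

Let $\fg$ be a vector space with any antisymmetric bilinear bracket, extended $\C[t]$-bilinearly to $\fg[t]$.
Put
\[
\CV=\C\vac\oplus\fg[t],
\]
with $\fg[t]$ in degree $1$.
Let $\pd$ kill $\vac$ and act on $\fg[t]$ as multiplication by $t$.
For $x\in\fg$ and $v\in\fg[t]$, with $m$th derivative $v^{(m)}$, define
\[
Y(x,z)\vac=e^{zt}x,\qquad Y(x,z)v=\sum_{m\geq0}\Omega^m_z\,[x,v^{(m)}].
\]
Finally, set $Y(t^jx,z)=\pd_z^jY(x,z)$ and $Y(\vac,z)=\mathrm{id}$.

\begin{prop}\label{prop:counter}
This is a raviolo vertex algebra for every $\fg$.
If $\fg$ has basis $e_1,e_2,e_3$ with
\[
[e_1,e_2]=e_1,\qquad[e_1,e_3]=e_3,\qquad[e_2,e_3]=0,
\]
then $\CV$ is not associative and $(Y_+,Y_-)$ is not a $1$-shifted Poisson vertex algebra structure.
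\end{prop}

\begin{proof}
The vacuum axiom is clear, and the translation axiom follows from $(tv)^{(m)}=tv^{(m)}+mv^{(m-1)}$.
A derivative commutes with the expansions and raises the pole order by at most one.
It therefore suffices to check locality for $Y(x,z)$ and $Y(y,w)$ with $x,y\in\fg$, where $\sigma=-1$.

On the vacuum the two products are
\[
E_1=\sum_m\Omega^m_z\,w^me^{wt}[x,y],\qquad E_2=\sum_m\Omega^m_w\,z^me^{zt}[x,y].
\]
These are the expansions of $\Omega^0_u\,e^{wt}[x,y]=\Omega^0_u\,e^{zt}[x,y]$.
On $v\in\fg[t]$ they are the finite sums
\[
E_1=\sum_{m,n}\Omega^m_z\Omega^n_w\,[x,[y,v^{(m+n)}]],\qquad
E_2=\sum_{m,n}\Omega^m_z\Omega^n_w\,[y,[x,v^{(m+n)}]].
\]
Since $\iota_1(\Omega^0_u\Omega^n_w)=\sum_{m=0}^n\Omega^m_z\Omega^{n-m}_w$ and $\iota_2(\Omega^0_u\Omega^n_w)=0$, these are the expansions of
\[
E_2+\sum_n\Omega^0_u\Omega^n_w\,\big([x,[y,v^{(n)}]]-[y,[x,v^{(n)}]]\big).
\]
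So Definition \ref{dfn:local} is satisfied with $N=1$.

Now take the stated bracket and $(a,b,c)=(e_1,e_2,e_3)$.
Then
\[
E_1=0,\qquad E_2=0,\qquad E_3=\Omega^0_u\Omega^0_w\,e_3.
\]
By Lemma \ref{lem:normal}, an element with $\iota_1F=\iota_2F=0$ has $S=T=0$, so $\iota_3F\neq E_3$.
Likewise, the left side of \eqref{jac} is zero, while the right side is $\Omega^0_z\Omega^0_w\,e_3$.
\end{proof}

Only one of the three terms of \eqref{jac} is nonzero here, so the failure does not come from a choice of signs in that identity.

\subsection{Algebras given by generators}

In practice, associativity can be read off from the OPEs of a few fields.

\begin{prop}
Let $\CV$ be a raviolo vertex algebra that is generated by a set $\Sigma$ as a unital differential algebra.
If \eqref{jac} holds for all $a,b,c\in\Sigma$, then $\CV$ is associative.
\end{prop}

\begin{proof}
In the notation of Section \ref{sec:PVA}, the identity \eqref{jac} is the vanishing of
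\[
J_{\lambda,\mu}(a,b,c)=[a_\lambda[b_\mu c]]-(-1)^{(|a|+1)(|b|+1)}[b_\mu[a_\lambda c]]-[[a_\lambda b]_{\lambda+\mu}c].
\]
This is a derivation in $c$ by \eqref{der}.
Replacing $c$ by $\pd c$ multiplies it by $\lambda+\mu+\pd$, by \eqref{trp}.
So, for fixed $a$ and $b$, the $c$ on which it vanishes form a unital differential subalgebra.
Applying \eqref{sk}, \eqref{tr}, and \eqref{trp} term by term gives
\[
J_{\lambda,\mu}(a,b,c)=\pm J_{\mu,\lambda}(b,a,c)=\pm J_{\lambda,-\lambda-\mu-\pd}(a,c,b),
\]
so its vanishing does not depend on the order of $a,b,c$.
We may therefore pass from $\Sigma$ to $\CV$ one argument at a time, and conclude by Theorem \ref{thm:main}(2).
\end{proof}

The hypothesis holds whenever the OPE coefficients of the generators lie in the image of $Y$.
Indeed, if $C^k(w)=Y(d,w)$, then applying both sides to the vacuum gives $d=a_{(k)}b$.
This is the case for the free field, Heisenberg, current, Virasoro, and lattice algebras of \cite{GW}, with any central elements counted among the generators.
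Both of the original theorems therefore hold for these algebras.

\begin{thebibliography}{CDG23}

\bibitem[AKY24]{AKY}
L.~Alfonsi, H.~Kim, and C.~A.~S. Young, \emph{Raviolo vertex algebras, cochains and conformal blocks}, arXiv:2401.11917.

\bibitem[Arn69]{Arn}
V.~I. Arnold, \emph{The cohomology ring of the colored braid group}, Math. Notes \textbf{5} (1969), 138--140.

\bibitem[Bor86]{Bor}
R.~E. Borcherds, \emph{Vertex algebras, Kac--Moody algebras, and the Monster}, Proc. Nat. Acad. Sci. U.S.A. \textbf{83} (1986), 3068--3071.

\bibitem[CDG23]{CDG}
K.~Costello, T.~Dimofte, and D.~Gaiotto, \emph{Boundary chiral algebras and holomorphic twists}, Comm. Math. Phys. \textbf{399} (2023).

\bibitem[Coh76]{Coh}
F.~R. Cohen, \emph{The homology of $\mathcal{C}_{n+1}$-spaces, $n\geq0$}, in: The homology of iterated loop spaces, Lecture Notes in Math., vol. 533, Springer, 1976.

\bibitem[FBZ04]{FBZ}
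E.~Frenkel and D.~Ben-Zvi, \emph{Vertex algebras and algebraic curves}, 2nd ed., Math. Surveys Monogr., vol.~88, Amer. Math. Soc., 2004.

\bibitem[Gri25]{Gri}
C.~Griffin, \emph{Cohomological vertex algebras}, arXiv:2501.18720.

\bibitem[GW23]{GW}
N.~Garner and B.~R. Williams, \emph{Raviolo vertex algebras}, arXiv:2308.04414. All references are to the arXiv text.

\bibitem[Kac98]{Kac}
V.~Kac, \emph{Vertex algebras for beginners}, 2nd ed., Univ. Lecture Ser., vol.~10, Amer. Math. Soc., 1998.

\bibitem[Li04]{Li}
H.~Li, \emph{Vertex algebras and vertex Poisson algebras}, Commun. Contemp. Math. \textbf{6} (2004), 61--110.

\bibitem[LYZ26]{LYZ}
S.~Li, P.~Yang, and J.~Zhou, \emph{On the formality of configuration spaces of $\mathbb{R}^{n'}\times\mathbb{C}^n$}, arXiv:2608.28200.

\bibitem[OY19]{OY}
J.~Oh and J.~Yagi, \emph{Poisson vertex algebras in supersymmetric field theories}, arXiv:1908.05791.

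\end{thebibliography}

\end{document}
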